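# Global Existence and Blow-up for the Flows of an Energy Dependent Schrödinger Operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sattinger and Szmigielski obtained global solutions of the systems $u_t+(w+u^2/2)_x=0$, $w_t\pm u_{xxx}+(uw)_x=0$, $w\to\pm4$, under restrictions on the scattering data, and conjectured that the restrictions are sharp. We prove the conjecture for both signs and for arbitrary Schwartz data. For the lower sign we obtain a complete alternative: the solution is either global and uniformly bounded, or it blows up in finite time, and the scattering data decide which. In particular, every nonzero exponentially decaying perturbation of the constant state blows up in both time directions.

## 1. Introduction

This paper concerns the lifespan of two isospectral flows of the equation
$$
\psi_{xx}+k^2\psi=(ikp+q)\psi. \tag{1.1}
$$
They are the Kaup–Boussinesq systems
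$$
u_t+\Big(w+\frac{u^2}2\Big)_x=0,\qquad w_t+u_{xxx}+(uw)_x=0,\qquad w\to4, \tag{1.2}
$$
for which $p=u/2$ and $q=u^2/16-w/4$, and
$$
u_t+\Big(w+\frac{u^2}2\Big)_x=0,\qquad w_t-u_{xxx}+(uw)_x=0,\qquad w\to-4, \tag{1.3}
$$
for which $p=iu/2$ and $q=w/4-u^2/16$. The limits are taken as $|x|\to\infty$. In both cases the free waves are $e^{\pm iEx}$ with $E^2=k^2+1$. In the plane of $\xi=k+E$ the continuous spectrum consists of the real line and the unit circle.

The scattering theory of (1.1) goes back to Jaulent and Jean [8] and Kaup [9]. Sattinger and Szmigielski [15, Theorem 5.2] used a Riemann–Hilbert problem to obtain solutions for $-\infty<t<\infty$ under the following hypotheses.

* For (1.2): the reflection coefficients vanish on the real line, and the bound states lie on the imaginary axis and have positive norming constants.
* For (1.3): the reflection coefficients vanish on the unit circle, and there are no bound states.

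They exhibited a singular soliton of (1.3). They conjectured [15, §7] that both sets of hypotheses are sharp, so that reflection on the wrong part of the spectrum destroys the solution in finite time.

Later work is surveyed by Klein and Saut [10]. Ambrose, Bona and Milgrom [2] proved that (1.2) is ill posed in Sobolev spaces. When $w$ has a positive limit, the solitary waves of (1.3) were shown to be orbitally stable by Angulo [3], and asymptotically stable for a range of speeds by Maulén and Muñoz [13]. For the scalar ill posed Boussinesq equation, Charlier and Lenells [4] proved blow-up at the time when the evolving reflection coefficient loses its decay at high frequency. That mechanism is absent for (1.3), whose unstable frequencies form a bounded set. To our knowledge the conjecture of [15] has remained open.

We prove it here for both flows. The main result, Theorem 5.2, concerns (1.3). A bound state forces blow-up in both time directions. Reflection on the unit circle forces blow-up in the direction in which it grows. In the remaining case the solution is global and bounded uniformly in time. Corollary 5.3 gives blow-up criteria in terms of $u$ and $w$ alone, and Theorem 6.3 shows that the hypotheses for (1.2) are necessary. We allow multiple or infinitely many bound states and spectral singularities, and we do not assume $\int u\,dx=0$.

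The proof for (1.3) uses neither the inverse problem nor long time asymptotics. For nonreal $k$, the time half of the Lax pair is a Beltrami equation for the ratio of two wave functions. If the solution exists for all $t\ge0$, we show that the logarithm of this ratio uniformizes the $(x,t)$ half plane when $\operatorname{Im}k$ is large. The argument is modelled on Hartogs's theorem on the radius of convergence [7], and it needs no bound on the growth of the solution. Theorems of Ahlfors–Bers [1] and Thullen [16] then carry the information down to the spectrum.

The uniform bounds come from trace formulas of the kind found in [5], [6]. For (1.2) we combine a maximum principle in the spirit of Li and Yau [12] with the known relation between systems of this type and the Toda lattice [11].

A *solution* on an interval $I\ni0$ is a real pair with $u,\ w\mp4\in C^\infty(I;H^n(\mathbb R))$ for every $n$. The initial values of $u$ and $w\mp4$ always lie in the Schwartz class $\mathcal S$.

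## 2. The Forward Problem

Sections 2–5 deal with (1.3). The first two lemmas are routine and are proved in the Appendix.

**Lemma 2.1.** *The initial value problem for (1.3) has a unique solution on a maximal interval $(T_-,T_+)$, and $u$, $w+4$ are smooth functions of $t$ with values in $\mathcal S$. If $T_+<\infty$, then*
$$\int_0^{T_+}\big(\|u_x\|_\infty+\|w\|_\infty\big)\,dt=\infty,$$
*and similarly at $T_-$.*

The system (1.3) is the compatibility condition for
$$
\psi_{xx}=Q\psi,\qquad \psi_t=c\psi_x-\tfrac12c_x\psi,\qquad Q=\frac w4-\Big(k+\frac u4\Big)^2,\qquad c=2k-\frac u2. \tag{2.1}
$$
Put $\beta=\operatorname{Im}k$ and $\Omega=\{\beta>0\}\setminus i(0,1]$, and take $\operatorname{Im}E>0$ on $\Omega$. In the closure $\overline\Omega$ we distinguish the two banks of the slit. On the right bank $E>0$, and on the left bank $E<0$. The map $\xi=k+E$ takes $\Omega$ onto $\{\operatorname{Im}\xi>0,\ |\xi|>1\}$, and takes the banks onto the two halves of the upper unit semicircle.

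With $\theta=E(x+2kt)$, the wave functions are
$$
\phi=me^{-i\theta},\qquad \psi=\tilde me^{i\theta},\qquad \lim_{x\to-\infty}m=\lim_{x\to\infty}\tilde m=1 .
$$
We recall their standard properties (cf. [15, §§2, 5]). With $V=Q+E^2$,
$$
m(x,t,k)=1+\int_{-\infty}^x\frac{e^{2iE(x-y)}-1}{2iE}\,V(y,t,k)\,m(y,t,k)\,dy, \tag{2.2}
$$
and there is a similar equation for $\tilde m$. Successive approximations show that $m$ and $\tilde m$ are smooth in $(x,t)$, continuous for $k\in\overline\Omega$, holomorphic in $\Omega$, and of class $C^1$ in $E$ near $k=i$. The same holds for their derivatives in $x$ and $t$.

Both $\phi$ and $\psi$ satisfy both equations (2.1). Hence
$$\phi\psi_x-\phi_x\psi=2iE\,a(k)$$
is independent of $x$ and $t$. The *bound states* are the zeroes of $a$ in $\Omega$. Locally uniformly in $t$ and in $k\in\Omega$,
$$
(m,\tilde m)\to(1,a)\quad(x\to-\infty),\qquad (m,\tilde m)\to(a,1)\quad(x\to\infty). \tag{2.3}
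$$

At boundary points of $\Omega$ with $E\ne0$ we have instead, locally uniformly in $t$,
$$
m=a+b\,e^{2i\theta}+o(1)\qquad(x\to\infty), \tag{2.4}
$$
where $b(k)$ is continuous and independent of $t$. For real $k$,
$$
\phi=a\bar\psi+b\psi,\qquad |a|^2-|b|^2=1, \tag{2.5}
$$
so $r=b/a$ satisfies $|r|<1$. On the slit, with superscripts $+$ and $-$ for the right and left banks,
$$
\phi^\pm=a^\pm\psi^\mp+b^\pm\psi^\pm,\qquad a^+a^--b^+b^-=1. \tag{2.6}
$$
By the symmetries in [15, Lemma 2.1 and Theorem 2.3], the hypothesis of [15] for (1.3) says exactly that $a$ has no zeroes in $\Omega$ and $b^+\equiv b^-\equiv0$.

The substitution $(u,w)(x,t)\mapsto(-u,w)(x,-t)$ preserves (1.3). It replaces $a(k)$ and $b(k)$ by $\overline{a(-\bar k)}$ and $\overline{b(-\bar k)}$. Time reversal therefore exchanges the two banks.

Where $a\neq0$ we define
$$
g=\frac{\phi\psi}{a},\qquad D=\frac\psi\phi .
$$

**Lemma 2.2.** *As $k\to\infty$ in $\overline\Omega$, uniformly in $x$ and locally uniformly in $t$,*
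$$
m=e^{-\frac i4\int_{-\infty}^xu}+O(k^{-1}),\qquad \tilde m=e^{-\frac i4\int_x^\infty u}+O(k^{-1}), \tag{2.7}
$$
$$
a=\exp\Big(-\frac i4\int u\,dx+\frac i{8k}\int(w+4)\,dx+O(k^{-2})\Big), \tag{2.8}
$$
*and $\log g=\ell_1k^{-1}+\ell_2k^{-2}+\ell_3k^{-3}+O(k^{-4})$, where*
$$
\ell_1=-\frac u4,\qquad \ell_2=\frac{w+4}8+\frac{u^2}{32},\qquad \ell_3=\frac{u_{xx}-uw}{16}-\frac{u^3}{192}. \tag{2.9}
$$
*On the real axis $r=O(k^{-N})$ for every $N$.*

The next lemma depends on $u$ being real, so that $\operatorname{Im}c=2\beta$.

**Lemma 2.3.** *Let $k\in\overline\Omega$ and $\beta>0$. The zeroes of $\phi$ and $\psi$ in the $(x,t)$ plane are nondegenerate, hence isolated. If moreover $k\in\Omega$ and $a(k)\ne0$, then $D_t=cD_x$, and $D$ is an orientation preserving local diffeomorphism into the Riemann sphere.*

*Proof.* If $f_t=cf_x$ at a point, the Jacobian of $f$ there is $\operatorname{Im}(\bar f_xf_t)=2\beta|f_x|^2$. By (2.1) this applies to $\phi$ and $\psi$ at their zeroes, where the $x$-derivative cannot vanish. It also applies to $D$ and $1/D$, whose $x$-derivatives are $2iEa/\phi^2$ and $-2iEa/\psi^2$. ∎

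## 3. A Uniformization Lemma

In this section and the next we assume $T_+=\infty$. Away from the zeroes of $g$, every local branch of $Z=(2iE)^{-1}\log D$ satisfies
$$
dZ=\frac{dx+c\,dt}{g}. \tag{3.1}
$$

By Lemma 2.2, for each $T\ge1$ there is a number $R_T$ with the following property. For $|k|\ge R_T$ and $0\le t\le T$, neither $a$ nor $g$ vanishes, and the branch $Z=x+2kt+(2iE)^{-1}\log(\tilde m/m)$ determined by (2.7) is holomorphic in $k$ and satisfies
$$
|Z-x-2kt|\le\tfrac12. \tag{3.2}
$$
Since $Z_t=c/g=2k+O(1)$, we can fix $R\ge\max(2,R_1)$ such that $\operatorname{Im}Z_t>0$ when $0\le t\le1$ and $\beta\ge R$. The number $R$ depends only on the solution for $0\le t\le1$. We have no control of $R_T$ as $T\to\infty$.

Let $\beta\ge R$. In the strip $0<t<1$ the curve $\operatorname{Im}Z=1$ is a graph $t=\gamma_k(x)$. By (3.2), the restriction of $Z$ to this strip has degree one over each point $z$ with $\frac12<\operatorname{Im}z<\frac72$. Its Jacobian is positive, so $z$ has exactly one preimage, which we call $P_k(z)$.

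**Lemma 3.1.** *Let $\beta>R$. Then $P_k$ continues to a diffeomorphism of the half plane $\operatorname{Im}z\ge1$ onto $S_k=\{t\ge\gamma_k(x)\}$, and*
$$
D(P_k(z),k)=e^{2iEz}. \tag{3.3}
$$
*In particular, $\phi$ and $\psi$ have no zeroes in $t\ge0$.*

*Proof.* Since $D$ is a local homeomorphism, two continuous lifts through $D$ of the same map on a connected set coincide if they agree at one point. We use this fact repeatedly.

*Step 1. Continuation along vertical lines.* Let $\beta\ge R$. The equation $\dot x+c\,\dot t=ig$ defines a smooth real vector field on $t>0$. For real $s$, let $y\mapsto P_k(s+iy)$, $y\ge1$, be the trajectory that starts from $P_k(s+i)$. By (3.1), $\dot Z=i$ along it. So the notation is consistent and (3.3) holds. The field crosses $\gamma_k$ upward, and therefore the trajectory lies strictly above $\gamma_k$ for $y>1$.

Fix $T\ge1$. By (2.3), $D\to0$ as $x\to\infty$ and $D\to\infty$ as $x\to-\infty$, uniformly for $0\le t\le T$. By (3.3), a trajectory cannot escape to infinity within this strip at a finite value of $y$. It therefore exists until it reaches $t=T$. Let $y_T(s,k)\in[3,\infty]$ be the first value of $y$ at which this happens. Continuous dependence on parameters shows that $y_T$ is lower semicontinuous in $(s,k)$.

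If $|k|\ge R_T$, then (3.2) gives $y_T\ge2\beta T-1$ for all $s$. We claim that the same bound holds for large $|s|$ when $k$ is confined to a compact set.

By (2.3) there is an $L$ such that $Z$ continues from $t=0$ to the two half strips $|x|\ge L$, $0\le t\le T$, with $|Z-x-2kt|\le1$ there. As long as a trajectory stays in one of them, it satisfies
$$|x-s|\le2|k|T+1,\qquad 2\beta t\le y+1 .$$
If $|s|>L+2|k|T+2$, it starts in one of the half strips and can leave only through $t=T$. This proves the claim.

It follows that
$$
\tau(k)=\min\Big(2\beta T-1,\ \inf_sy_T(s,k)\Big)
$$
is lower semicontinuous, and that the infimum is attained whenever $\tau(k)<2\beta T-1$. On the strip $1\le\operatorname{Im}z<\tau(k)$ the map $P_k$ is continuous and takes its values in $t<T$.

*Step 2. A minimum principle.* We show that
$$
v(k)=\tau(k)-2T(\beta-R)\ge0\qquad(\beta\ge R). \tag{3.4}
$$
The function $v$ is positive when $\beta=R$ and when $|k|\ge R_T$. If (3.4) fails, $v$ attains a negative minimum on a nonempty compact set $K\subset\{\beta>R\}$.

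Let $k_0\in K$. Then $\tau(k_0)<2T\operatorname{Im}k_0-1$, so $\tau(k_0)=y_T(s,k_0)$ for some $s$. Consider the path
$$
\sigma(y)=P_{k_0}(s+iy),\qquad 2\le y\le\tau(k_0).
$$
It starts in $0<t<1$ and ends on $t=T$. We keep this path fixed and vary $k$.

For $k$ near $k_0$ there are no zeroes of $g$ on $\sigma$, so $Z(\cdot,k)$ continues along it. The path $Z(\sigma(y),k)$ starts near $s+2i$ and has increasing imaginary part. Its endpoint $z^*(k)$ is holomorphic in $k$, and $\operatorname{Im}z^*(k_0)=\tau(k_0)$.

Suppose that $\operatorname{Im}z^*(k)<\tau(k)$. Then the whole path $Z(\sigma(y),k)$ lies in the strip $1\le\operatorname{Im}z<\tau(k)$. Uniqueness of lifts gives $P_k(Z(\sigma(y),k))=\sigma(y)$. This is impossible at the endpoint, where $t=T$. Hence $\tau(k)\le\operatorname{Im}z^*(k)$, and
$$
\operatorname{Im}z^*(k)-2T(\beta-R)\ \ge\ v(k)\ \ge\ v(k_0),
$$
with equality at $k_0$. The left side is harmonic and has a local minimum, so it is constant. Thus $v$ is constant near $k_0$. The compact set $K$ is then open, which is absurd. This proves (3.4).

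*Step 3. The limit $T\to\infty$.* Let $\beta>R$. By (3.4), applied for every $T$, the map $P=P_k$ is defined on all of $\operatorname{Im}z\ge1$. By (3.3) it is a local diffeomorphism.

Suppose $P(z+d)=P(z)$ with $d\ne0$. Then $d$ is an integer multiple of $\pi/E$. It is not real, and we may assume $\operatorname{Im}d>0$. Uniqueness of lifts gives $P(i+d)=P(i)\in\gamma_k$, contrary to Step 1. So $P$ is injective.

Let $M=\{t>\gamma_k(x),\ g\ne0\}$. This set is connected by Lemma 2.3, and the image of $\operatorname{Im}z>1$ is an open subset of it. Each point of $M$ has a neighborhood $N\subset M$ that a branch of $Z$ maps diffeomorphically onto a disk. If $N$ contains a point $P(z_0)$, choose the branch with $Z(P(z_0))=z_0$. Then $P=Z^{-1}$ on the part of the disk that lies in $\operatorname{Im}z\ge1$. Since $N$ misses $\gamma_k$, the disk does not meet the line $\operatorname{Im}z=1$, and so all of $N$ lies in the image.

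The image is therefore closed in $M$, and equals $M$. In particular $M$ is simply connected, so $g$ has no zero above $\gamma_k$. The points on or below $\gamma_k$ lie in the strip $0\le t\le1$, where $g\ne0$ as well. ∎

## 4. Zeroes of the Wave Functions

We need two classical theorems.

**Ahlfors–Bers [1].** *Let $\mu$ be measurable on $\mathbb C$ with $|\mu|\le1$, and let $\nu(k)$ be holomorphic with $|\nu|<1$. There is a unique quasiconformal homeomorphism $F_k$ of the sphere that fixes $0,1,\infty$ and satisfies $\partial_{\bar z}F_k=\nu(k)\mu\,\partial_zF_k$. The value $F_k(z)$ is continuous in $(z,k)$ and holomorphic in $k$.*

**Thullen [16]** (see also [14]). *Let $Y$ be a closed, connected, smooth complex curve in a complex surface $X$, and let $\mathcal A$ be a closed complex curve in $X\setminus Y$. If some point of $Y$ is not in the closure of $\mathcal A$, then that closure is an analytic subset of $X$. In particular it meets $Y$ in a discrete set.*

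Let $\Omega'=\{k\in\Omega:a(k)\neq0\}$. Call $k_0\in\Omega'$ *regular* if the zeroes of $\phi(\cdot,\cdot,k)$ in $t\ge0$ lie in one compact set for all $k$ near $k_0$.

**Lemma 4.1.** *The points that are not regular form a closed discrete subset of $\Omega'$.*

*Proof.* Fix $k_1$ with $\operatorname{Im}k_1>R$, and put $S=S_{k_1}$. Let $Z=P_{k_1}^{-1}$ on $S$, so that $Z_t=(2k_1-u/2)Z_x$. A function $f=F\circ Z$ satisfies $f_t=(2k-u/2)f_x$ exactly when
$$
F_{\bar z}=-\frac{k-k_1}{k-\bar k_1}\,\frac{Z_x}{\overline{Z_x}}\,F_z .
$$
Extend the coefficient by zero to $\operatorname{Im}z<1$. For $\beta>0$ let $F_k$ be the solution given by the Ahlfors–Bers theorem, and put $f(x,t,k)=F_k(Z(x,t))$.

By Lemma 2.3, the pair $(D,k)$ supplies local coordinates for a complex structure on $\operatorname{int}S\times\Omega'$. Its Cauchy–Riemann operators are $\partial_t-c\,\partial_x$ and $\partial_{\bar k}$, since these annihilate $D$ and $k$. The continuous function $f$ is annihilated by both in the weak sense, so it is holomorphic. The map $(f,k)$ is injective, hence biholomorphic onto its image. It therefore carries the set $\{\phi=0\}=\{D=\infty\}$ onto a complex curve.

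Let $\omega\ni k_1$ be a domain with compact closure in $\Omega'$. By (2.3), the zeroes of $\phi$ with $0\le t\le1$ and $k\in\overline\omega$ form a bounded set. So there is a $\rho$ such that $|f|<\rho$ at all zeroes on $\partial S\times\overline\omega$. Put
$$
\mathcal A=\big\{(f(x,t,k),k):\ (x,t)\in S,\ k\in\omega,\ \phi(x,t,k)=0,\ |f|>\rho\big\},
$$
$$
X=\{\rho<|\zeta|\le\infty\}\times\omega,\qquad Y=\{\infty\}\times\omega .
$$
The map $(z,k)\mapsto(F_k(z),k)$ is a homeomorphism of $(\mathbb C\cup\{\infty\})\times\{\beta>0\}$. Hence $\mathcal A$ is a closed complex curve in $X\setminus Y$. By Lemma 3.1 it has no points with $k$ near $k_1$.

Thullen's theorem shows that the closure of $\mathcal A$ meets $Y$ in a discrete set. If $(\infty,k_0)$ is not in this set, then $f$ is bounded on the zeroes of $\phi$ for $k$ near $k_0$, and so $k_0$ is regular. Every point of $\Omega'$ lies in some such $\omega$. ∎

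**Theorem 4.2.** *If $T_+=\infty$, there are no bound states and $b^-\equiv0$.*

*Proof.* *Step 1.* Suppose $a(k_*)=0$ with $k_*\in\Omega$. By Lemma 4.1 there is a small circle $C$ about $k_*$ that consists of regular points. For large $t$ we then have $m(x,t,k)\ne0$ for all $x\in\mathbb R$ and $k\in C$. By (2.3), as $x$ runs from $-\infty$ to $\infty$, $m$ deforms the constant $1$ into $a|_C$ through nonvanishing functions. So $a$ has winding number zero on $C$, a contradiction.

*Step 2.* Suppose $b^-\not\equiv0$, and let $\beta_*$ be the infimum of those $\beta\in(0,1)$ for which $b^-(i\beta)\ne0$. At $i\beta_*$ we have $|b^-|<|a^-|$. This follows from (2.5) if $\beta_*=0$, and otherwise from (2.6), because then $b^-(i\beta_*)=0$. Hence there is a point $k_0$ on the left bank at which $0<|b|<|a|$.

Since $E<0$ at $k_0$, the quantity $|be^{2i\theta}|=|b|e^{-4E\beta t}$ increases with $t$, and it equals $|a|$ at some time $t_*>0$. By Lemma 2.3 we can choose $t_1\in(0,t_*)$ such that $m(\cdot,t_1,k_0)$ has no zeroes.

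We claim that $m(\cdot,t_1,k)$ has no zeroes for $k$ in a small half disk $U\subset\Omega$ to the left of $k_0$. Cutting off the integral in (2.2) at $y=L$ gives
$$
m(x,t_1,k)=a_L(k)+b_L(k)e^{2iE(x-L)}+\varepsilon_L(x,k),\qquad x\ge L .
$$
Here $a_L$ and $b_L$ are continuous in $k$. As $L\to\infty$, the error $\varepsilon_L$ tends to zero uniformly for $x\ge L$ and $k$ near $k_0$, while
$$a_L(k_0)\to a,\qquad |b_L(k_0)|\to|b|e^{-4E\beta t_1}<|a| .$$
Also $|e^{2iE(x-L)}|\le1$. Choosing first $L$ large and then $U$ small, we exclude zeroes in $x\ge L$. On $x\le L$ the function $m(\cdot,t_1,k)$ converges uniformly as $k\to k_0$, and the limit is bounded away from zero. This proves the claim.

*Step 3.* For $k\in U$ let $N(k)$ be the number of zeroes of $\phi$ in $t>t_1$. These zeroes are nondegenerate and cannot cross $t=t_1$. Near a regular point they also remain in a compact set. So $N$ is finite and locally constant on the set of regular points of $U$. That set is connected by Lemma 4.1, and $N$ is constant on it.

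On the other hand, at $k_0$ the function $a+be^{2i\theta}$ has a periodic row of nondegenerate zeroes on the line $t=t_*$. By (2.4), $m(\cdot,\cdot,k_0)$ has winding number one around infinitely many disjoint circles in $t>t_1$. Any finite number of these winding numbers persist for $k\in U$ close to $k_0$. Hence $N(k)\to\infty$ as $k\to k_0$, a contradiction. ∎

## 5. The Initial Value Problem for Imaginary $p$

We turn to the converse. The following lemma reproves the existence theorem of [15] for (1.3), and adds bounds that are uniform in time.

**Lemma 5.1.** *Suppose there are no bound states and $b^+\equiv b^-\equiv0$. Then for all $x$ and all $t\in(T_-,T_+)$,*
$$
|\ell_j(x,t)|\le\frac1\pi\int_{-\infty}^\infty|k|^{j-1}\arcsin|r(k)|\,dk,\qquad j=1,2,3, \tag{5.1}
$$
*and*
$$
\int_{-\infty}^\infty(w+4)\,dx=-\frac4\pi\int_{-\infty}^\infty\frac{|k|}{\sqrt{k^2+1}}\log\big(1-|r(k)|^2\big)\,dk. \tag{5.2}
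$$

*Proof.* By (2.6), $\phi^\pm=a^\pm\psi^\mp$ and $a^+a^-=1$. The first relation shows that $a^\pm$ remain bounded as $E\to0$. The $C^1$ function $2iEa$ therefore vanishes at $E=0$. It follows that $a$ is continuous at $k=i$, and $a(i)=\pm1$. Thus $a$ is continuous and nowhere zero on $\overline\Omega$.

On both banks $g=\psi^+\psi^-$. By Morera's theorem, $g$ is holomorphic in $\beta>0$ and continuous in $\beta\ge0$. It tends to $1$ at infinity. For real $k$, (2.5) gives
$$g=|\psi|^2\big(1+r\psi/\bar\psi\big),$$
where $\psi\ne0$ because $\psi$ and $\bar\psi$ are independent solutions. So $\operatorname{Re}g>0$ and $|\arg g|\le\arcsin|r|$ on the real axis. By the maximum principle $\operatorname{Re}g>0$ in the whole half plane, and hence
$$
\log g(k)=\frac1\pi\int_{-\infty}^\infty\frac{\arg g(s)}{s-k}\,ds .
$$
Expanding as $k\to i\infty$ gives (5.1).

Next let $\log(a/a(i))$ be the branch on $\overline\Omega$ that vanishes at $k=i$. Its values on the two banks are opposite, as are those of $E$. So
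$$H(k)=iE^{-1}\log\big(a/a(i)\big)$$
is holomorphic in $\beta>0$, the singularity at $i$ being removable. It is $O(k^{-1})$ at infinity, and $\operatorname{Im}H=E^{-1}\log|a|$ on the real axis. We represent $H$ by the same Cauchy integral and compare coefficients of $k^{-2}$, using (2.8). Since $|a|^{-2}=1-|r|^2$, the result is (5.2). ∎

**Theorem 5.2.** *Let $u(\cdot,0)$ and $w(\cdot,0)+4$ be arbitrary real Schwartz functions, and let $(T_-,T_+)$ be the maximal interval of existence for (1.3).*

1. *If there is a bound state, then $T_-$ and $T_+$ are both finite.*
2. *If $b^-\not\equiv0$, then $T_+<\infty$. If $b^+\not\equiv0$, then $T_->-\infty$.*
3. *If there are no bound states and $b^+\equiv b^-\equiv0$, then the solution exists for all real $t$, and $u,u_x,u_{xx},w$ are bounded on $\mathbb R^2$.*

*At a finite endpoint $\|u_x\|_\infty+\|w\|_\infty$ is unbounded.*

*Proof.* Statements 1 and 2 follow from Theorem 4.2 and time reversal. In case 3 the right side of (5.1) is finite and independent of $t$. By (2.9) this bounds $u$, $w$ and $u_{xx}$ in turn, and hence $u_x$. Lemma 2.1 now gives $T_\pm=\pm\infty$, and also the last assertion. ∎

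**Corollary 5.3.** *Suppose the initial data for (1.3) are not identically $(0,-4)$.*

1. *If $\int(w+4)\,dx\le0$, the solution blows up in finite time in at least one direction.*
2. *If $|u|+|w+4|\le Ce^{-\epsilon|x|}$ at $t=0$ for some $\epsilon>0$, it blows up in finite time in both directions.*

*Proof.* In case 3 of Theorem 5.2, $r\equiv0$ implies $(u,w)\equiv(0,-4)$, by (5.1) and (2.9). The first statement therefore follows from (5.2).

For exponentially decaying data, (2.2) at $t=0$ can also be solved when $\operatorname{Im}E$ is slightly negative. So
$$2iEb=\int e^{-2iEy}Vm\,dy$$
is holomorphic in $\xi$ near the boundary of $\{\operatorname{Im}\xi>0,\ |\xi|>1\}$, and this boundary is connected. If $T_+$ or $T_-$ is infinite, there are no bound states and $b$ vanishes on one bank. Then $b$ vanishes on the whole boundary. We are in case 3 with $r\equiv0$, and the data are constant. ∎

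## 6. The Initial Value Problem for Real $p$

For a solution of (1.2), the functions $h^\pm=w\pm u_x$ satisfy
$$
h^\pm_t+(uh^\pm)_x=\mp h^\pm_{xx},\qquad u_x=\tfrac12(h^+-h^-). \tag{6.1}
$$
The first equation is backward parabolic for $h^+$ and forward parabolic for $h^-$.

**Lemma 6.1.** *If a solution of (1.2) exists for $t\ge0$ and $h^-\ge0$ at $t=0$, then $h^+>0$ for $t\geq0$. If it exists for all real $t$, then $h^\pm\ge0$ everywhere.*

*Proof.* The functions $\mu_\pm(t)=\max(0,-\inf_xh^\pm)$ are locally Lipschitz. A negative infimum is attained, because $h^\pm\to4$ at infinity. Evaluating (6.1) at a minimum point, we find for almost every $t$
$$
\dot\mu_-\le\tfrac12\mu_-(\mu_+-\mu_-),\qquad \dot\mu_+\ge\tfrac12\mu_+(\mu_+-\mu_-). \tag{6.2}
$$
If $\mu_-(0)=0$, then $\mu_-=0$ for $t\ge0$. So $\dot\mu_+\ge\mu_+^2/2$ on $[0,\infty)$, which forces $\mu_+=0$. The strong maximum principle for the backward equation then gives $h^+>0$.

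For a solution on the whole line, $d=\mu_+-\mu_-$ satisfies $\dot d\ge d^2/2$ on $\mathbb R$, so $d\equiv0$. By (6.2), $\mu_+=\mu_-$ is a constant $\mu$. Suppose $\mu>0$. Then $v=h^-+\mu\ge0$ has a zero at each time. Where $h^-<0$ we have $h^--h^+\le v$, and so
$$
v_t+uv_x-v_{xx}=\tfrac12(h^--h^+)h^-\ge-\tfrac12\mu v .
$$
By the strong maximum principle, the zero set of $v(\cdot,t)$ is open as well as closed. This contradicts $v\to4+\mu$. ∎

The next lemma is the known shift along the Toda lattice (cf. [11]).

**Lemma 6.2.** *If $(u,w)$ solves (1.2) and $h^+>0$, then*
$$\tilde u=u+2(\log h^+)_x,\qquad \tilde w=h^++\tilde u_x$$
*is again a solution, and $\tilde h^-=h^+$.*

*Proof.* By (6.1), $h^+_t+(\tilde uh^+)_x=h^+_{xx}$. Moreover $l=\log h^+$ satisfies $l_t+ul_x+u_x+l_{xx}+l_x^2=0$. Together with the equation for $u$, this gives $\tilde u_t+(\tilde u^2/2+\tilde w)_x=0$. These equations for $\tilde h^-=h^+$ and $\tilde u$ are equivalent to (1.2). ∎

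With $\lambda=-ik$, equation (1.1) becomes
$$
\chi_{xx}=\Big(s^2-\frac w4\Big)\chi,\qquad s=\lambda-\frac u4. \tag{6.3}
$$
Real $\xi$ corresponds to imaginary $\lambda$, and imaginary $\xi$ to real $\lambda$ with $|\lambda|\ge1$. By [15, Lemma 2.4], a bound state with real $\lambda_j$ and real eigenfunction $\chi_j$ is simple and satisfies the positivity condition [15, (2.10)] exactly when
$$
\lambda_j\int\Big(\lambda_j-\frac u4\Big)\chi_j^2\,dx>0. \tag{6.4}
$$

**Theorem 6.3.** *Suppose a solution of (1.2) exists for all real $t$. Then the reflection coefficients vanish on the real $\xi$-axis, and every bound state has real $\lambda_j$ and satisfies (6.4).*

*Proof.* *Step 1.* By Lemmas 6.1 and 6.2, the shift can be repeated indefinitely. We obtain solutions $(u_n,w_n)$, $n\ge0$, starting from $(u,w)$, with $A_n=(w_n+u_{n,x})/4>0$. From now on $t=0$. Put $s_n=\lambda-u_n/4$, and consider the Riccati equations
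$$
y_n'=2s_ny_n-y_n^2-A_n. \tag{6.5}
$$
We have $2s_{n+1}=2s_n-A_n'/A_n$ and $A_{n+1}=A_n-2s_{n+1}'$. It follows that the substitution
$$
y_n=\frac{A_n}{2s_{n+1}-y_{n+1}} \tag{6.6}
$$
transforms the $n$th equation into the next one. For $n=0$, the substitution $y_0=s+\chi_x/\chi$ transforms (6.5) into (6.3).

Let $\kappa=\sqrt{\lambda^2-1}\sim\lambda$ on $\mathbb C\setminus[-1,1]$. For $\pm\operatorname{Re}\lambda\ge0$, let $\chi_\pm$ be the solution of (6.3) asymptotic to $e^{-\kappa x}$ as $x\to\pm\infty$. Choose $\Lambda>1$ so large that $s^2>w/4$ for $\lambda=\pm\Lambda$.

At $\lambda=\Lambda$ the function $\chi_+$ has no zeroes, and the corresponding $y_0$ tends to $\lambda-\kappa>0$ as $x\to\infty$. At a zero of $y_0$ we would have $y_0'<0$, so $y_0>0$ everywhere. The function $y_1$ defined by (6.6) is then smooth and has the same limit. By induction $y_n>0$ for all $n$. In the same way, $\chi_-$ gives $y_n<0$ at $\lambda=-\Lambda$.

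*Step 2.* Let $J(x)$ be the Jacobi matrix with diagonal entries $u_n/4$ and off-diagonal entries $\frac12\sqrt{A_n}$, $n\ge1$. By (6.6), for finitely supported real $f$ and $\lambda=\pm\Lambda$,
$$
2\langle f,(\lambda-J)f\rangle=\frac{A_0}{y_0}f_1^2+\sum_{n\ge1}\frac1{y_n}\big(y_nf_n-\sqrt{A_n}\,f_{n+1}\big)^2 .
$$
Hence $\|J(x)\|\le\Lambda$. Put
$$
Y(x,\lambda)=\tfrac12A_0\,\langle e_1,(\lambda-J)^{-1}e_1\rangle .
$$
This function is holomorphic off $[-\Lambda,\Lambda]$, and $\operatorname{Im}Y<0$ when $\operatorname{Im}\lambda>0$.

Each equation (6.5) has a unique formal solution in negative powers of $\lambda$. By uniqueness, these series are related by (6.6). But (6.6) is also the continued fraction of $Y$, so the formal solution for $n=0$ is the Laurent series of $Y$. That series converges for $|\lambda|>\Lambda$, uniformly in $x$. Integrating term by term in $x$ and continuing analytically, we see that $Y$ solves (6.5) with $n=0$ for all $\lambda\notin[-\Lambda,\Lambda]$.

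Thus $\exp\int(Y-s)\,dx$ solves (6.3). When $\pm\operatorname{Re}\lambda$ is large it decays as $x\to\pm\infty$, so it is a multiple of $\chi_\pm$. By analytic continuation,
$$
\partial_x\chi_\pm=(Y-s)\chi_\pm\qquad(\pm\operatorname{Re}\lambda\ge0,\ \operatorname{Im}\lambda\ne0). \tag{6.7}
$$

*Step 3.* For imaginary $\lambda\neq0$, (6.7) shows that $\chi_+$ and $\chi_-$ are proportional. So the wave $e^{-\kappa x}$ is transmitted without reflection. The same argument for the solution $(-u,w)(x,-t)$, with $\lambda$ replaced by $-\lambda$, shows this for $e^{\kappa x}$. Hence both reflection coefficients vanish on the real $\xi$-axis.

For nonreal $\lambda$, (6.7) shows that $\chi_\pm$ has no zeroes in $x$. The winding number argument in Step 1 of Theorem 4.2, applied to $e^{\kappa x}\chi_\pm$, then excludes bound states with nonreal $\lambda$.

Finally, let $\lambda_j>1$ be a bound state and write $\chi=\chi_+$. Choose $x$ with $\chi(x,\lambda_j)\ne0$, so far to the left that $s>0$ on $(-\infty,x]$. By (6.7), $Y$ is analytic at $\lambda_j$, and the sign of $\operatorname{Im}Y$ gives $\partial_\lambda Y\le0$ there. Differentiating (6.3) in $\lambda$, we obtain
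$$
2\int_x^\infty s\chi^2\,dx'=-\chi^2\,\partial_\lambda\frac{\chi_x}\chi=\chi^2(1-\partial_\lambda Y)>0 .
$$
This gives (6.4). The case $\lambda_j<-1$ is treated in the same way with $\chi_-$. ∎

## 7. Conclusions

The hypotheses of [15, Theorem 5.2] are necessary for both flows. In particular, the example proposed in [15], with real $p$ and a nonzero reflection coefficient of compact support on the real line, has no global solution. The question of conditions on $u$ and $w$ themselves, also raised there, is answered in part by Corollary 5.3 and Lemma 6.1. A nonconstant global solution of (1.3) has $\int(w+4)\,dx>0$ and cannot decay exponentially. A global solution of (1.2) satisfies $w\ge|u_x|$.

The results for the two flows differ in strength. For (1.3) we have proved necessity, sufficiency and the blow-up of a norm. For the ill posed system (1.2) we have proved necessity only; sufficiency is the assertion of [15]. There we show that the solution cannot be continued smoothly for all time, without identifying a norm that diverges. The arguments do not give the time of blow-up for (1.3) or the local form of the singularity.

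## Appendix

*Proof of Lemma 2.1.* The function $h=w+4+iu_x$ satisfies
$$
h_t+(uh)_x+ih_{xx}=4\operatorname{Im}h .
$$
The operator $i\partial_x^2$ is skew, $u$ is real, and $u_x=\operatorname{Im}h$. Integration by parts and the Gagliardo–Nirenberg inequalities give
$$
\Big|\frac d{dt}\|h\|_{H^n}\Big|\le C_n(1+\|h\|_\infty)\|h\|_{H^n},\qquad \Big|\frac d{dt}\|u\|_{L^2}^2\Big|\le\|h\|_{L^2}^2 .
$$
Existence, uniqueness and the continuation criterion follow by the usual energy method (cf. [3]). On compact time intervals the same calculation with weights gives
$$
\Big|\frac d{dt}\|\langle x\rangle^jh\|_{H^n}\Big|\le C\big(\|\langle x\rangle^jh\|_{H^n}+\|\langle x\rangle^{j-1}h\|_{H^{n+1}}\big).
$$
By induction on $j$, $h$ remains in $\mathcal S$. Since $u\in L^2$ and $u_x\in\mathcal S$, so does $u$. ∎

*Proof of Lemma 2.2.* The equation
$$2GG_{xx}-G_x^2-4QG^2=4E^2$$
has a unique formal solution $1+\sum_{j\ge1}G_jk^{-j}$, with $G_j\in\mathcal S$. The first three coefficients of its logarithm are (2.9), and its reciprocal begins
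$$1+\frac u{4k}-\frac{w+4}{8k^2}.$$

Let $G$ be a truncation of this series of high order. The functions $G^{1/2}\exp(\pm iE\int dx/G)$ satisfy the first equation in (2.1) with $Q$ changed by $O(k^{-N})$ in $\mathcal S$. For $x\le y$ and large $k\in\overline\Omega$ we have $\operatorname{Im}\big(E\int_x^ydx'/G\big)\ge-C$. Variation of constants therefore leads to Volterra equations with integrable kernels of size $O(k^{-N})$, and gives
$$
m=G^{1/2}e^{-iE\int_{-\infty}^x(1/G-1)}+O(k^{-N}),\qquad \tilde m=G^{1/2}e^{-iE\int_x^\infty(1/G-1)}+O(k^{-N}),
$$
uniformly in $x$. Letting $x\to\infty$ and using (2.3) and (2.4), we get
$$a=e^{-iE\int(1/G-1)}+O(k^{-N}),\qquad b=O(k^{-N}).$$
Hence $g=G+O(k^{-N})$, and the assertions follow. ∎

## References

1. Ahlfors, L. and L. Bers, "Riemann's mapping theorem for variable metrics," *Ann. of Math.* **72** (1960), 385–404.
2. Ambrose, D.M., J.L. Bona and T. Milgrom, "Global solutions and ill-posedness for the Kaup system and related Boussinesq systems," *Indiana Univ. Math. J.* **68** (2019), 1173–1198.
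3. Angulo Pava, J., "On the Cauchy problem for a Boussinesq-type system," *Adv. Differential Equations* **4** (1999), 457–492.
4. Charlier, C. and J. Lenells, "Direct and inverse scattering for the Boussinesq equation with solitons," arXiv:2302.14593.
5. Deift, P. and E. Trubowitz, "Inverse scattering on the line," *Comm. Pure Appl. Math.* **32** (1979), 121–251.
6. Gesztesy, F. and B. Simon, "The xi function," *Acta Math.* **176** (1996), 49–71.
7. Hartogs, F., "Zur Theorie der analytischen Funktionen mehrerer unabhängiger Veränderlichen," *Math. Ann.* **62** (1906), 1–88.
8. Jaulent, M. and C. Jean, "The inverse problem for the one-dimensional Schrödinger equation with an energy-dependent potential, I, II," *Ann. Inst. H. Poincaré, Sect. A* **25** (1976), 105–118, 119–137.
9. Kaup, D.J., "A higher-order water-wave equation and the method for solving it," *Progr. Theoret. Phys.* **54** (1975), 396–408.
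10. Klein, C. and J.-C. Saut, "On the Kaup–Broer–Kupershmidt systems," *EMS Surv. Math. Sci.* **12** (2025), 215–242.
11. Leznov, A.N., A.B. Shabat and R.I. Yamilov, "Canonical transformations generated by shifts in nonlinear lattices," *Phys. Lett. A* **174** (1993), 397–402.
12. Li, P. and S.-T. Yau, "On the parabolic kernel of the Schrödinger operator," *Acta Math.* **156** (1986), 153–201.
13. Maulén, C. and C. Muñoz, "On asymptotic stability of abcd solitary waves: the Kaup–Broer–Kupershmidt case," arXiv:2612.15381.
14. Remmert, R. and K. Stein, "Über die wesentlichen Singularitäten analytischer Mengen," *Math. Ann.* **126** (1953), 263–306.
15. Sattinger, D.H. and J. Szmigielski, "A Riemann–Hilbert problem for an energy dependent Schrödinger operator," *Inverse Problems* **12** (1996), 1003–1025; arXiv:solv-int/9712013. Numbering refers to the arXiv version.
16. Thullen, P., "Über die wesentlichen Singularitäten analytischer Funktionen und Flächen im Raume von $n$ komplexen Veränderlichen," *Math. Ann.* **111** (1935), 137–157.
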